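\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\step}[1]{\smallskip\noindent{\bf Step #1.}}

\begin{document}

\title{\bf The Dyson superprocess,\\ its distribution function and SLE$_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} The Dyson superprocess of Healey and Menon arises
from Dyson Brownian motion with critical branching. It drives a Loewner chain
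that was proposed as a conformal embedding of the continuum random tree. We
prove a comparison theorem for an SPDE solved by its normalized distribution
function. It follows that the martingale problem is well posed and that the
discrete systems converge. The states are singular measures at almost all
times. When the repulsion and the Loewner equation have the same constant, we
also identify the final hull. Started from Lebesgue measure on an interval,
it is the region below a chordal SLE$_4$. Large embedded Galton--Watson trees
converge to a filled SLE$_4$ bubble, so their limit is not a tree.

\section{Introduction}

As the number of particles grows, the density of Dyson's Brownian motion
approaches a solution of $\partial_t\rho+\partial_x(\rho H\rho)=0$, where
$H\rho(x)=\mathrm{p.v.}\int\rho(y)(x-y)^{-1}dy$; see \cite{RS93,CL97}. If the
particles also branch critically, the equation formally becomes
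\begin{equation}\label{formal}
\partial_t\rho_t(x)+\partial_x(\rho_tH\rho_t)(x)=\sqrt{2\rho_t(x)}\,\dot W_t(x),
\end{equation}
with a space-time white noise $\dot W$. This model was introduced by Healey
\cite{H17} and by Healey and Menon \cite{HM}. In our normalization it is
defined as follows. Fix $\beta\in(0,\infty]$ and $n\ge1$. Each particle lives
for an exponential time of rate $2n$. It is then replaced by zero or two
particles at its position, with equal probabilities. Between these events,
\begin{equation}\label{particles}
dx_i=\frac1n\sum_{j\ne i}\frac{dt}{x_i-x_j}+\sqrt{\frac{2}{\beta n}}\,dB_i .
\end{equation}
The measure $X^n_t=n^{-1}\sum_i\delta_{x_i(t)}$ drives the Loewner equation
\begin{equation}\label{loewner}
\partial_tg_t(z)=\int_\R\frac{X^n_t(dx)}{g_t(z)-x},\qquad g_0(z)=z\in\HH ,
\end{equation}
in the upper half-plane $\HH$. Let $K^n$ be its hull at the extinction time.
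It is shown in \cite{HM} that for $\beta=\infty$ and one ancestor, $K^n$ is an
embedding of the genealogical tree. It is also shown there that the rescaled
driving measures are tight and that their limit points solve a martingale
problem. Put
\[
\D(\mu,f):=\frac12\int_\R\int_\R\frac{f'(x)-f'(y)}{x-y}\,\mu(dx)\mu(dy),
\]
where the quotient is $f''(x)$ on the diagonal. A \emph{Dyson superprocess} is
a continuous measure-valued process $X$ such that, for $f\in C_b^2(\R)$,
\begin{equation}\label{MP}
M_t(f):=X_t(f)-X_0(f)-\int_0^t\D(X_r,f)dr\quad\text{is a local martingale,}\quad
\la M(f)\ra_t=2\int_0^tX_r(f^2)dr .
\end{equation}
Other positive constants in \eqref{MP} are obtained by rescaling space and mass.

As far as we know, three questions have remained open. Does \eqref{MP}
determine the process? Does the process have a density solving
\eqref{formal}? Is the limit of large embedded trees an embedding of the
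continuum random tree? Without branching the limit is deterministic and is
described by the complex Burgers equation \cite{dMS16}. With branching, the
usual tools do not apply. There is no log-Laplace duality, and the historical
calculus of Perkins \cite[Chapter V]{P02} requires Lipschitz interactions.
The recent well-posedness theorem of \cite{LXY26} allows nonlinear branching
but keeps the linear heat operator. For the porous medium equation with
branching noise, \cite{DGG} establishes existence. Even for super-Brownian
motion, the equation for the density is not pathwise unique \cite{NU26}.

Our approach comes from Wang, Yang and Zhou \cite{WYZ}, who developed ideas of
Xiong \cite{X13} and Dawson and Li \cite{DL12}. One passes to the distribution
function and indexes the noise by mass instead of position. The noise
coefficient then satisfies the Yamada--Watanabe condition, and solutions can be
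compared. In \cite{WYZ} the drift is the Laplacian. Here it is nonlinear,
nonlocal and singular. We use the equation
\begin{equation}\label{SPDE}
Y_s(x)=Y_0(x)-\int_0^s(Y_u'HY_u')(x)du
+\int_0^s\int_0^1\sqrt{q(u)}\,G(v,Y_u(x))W(du,dv),\qquad s<T,
\end{equation}
where $G(v,y)=1_{\{v\le y\}}-y$ and $W$ is a white noise with intensity
$du\,dv$. The time $T$ is finite and $q\ge0$ is continuous on $(0,T)$. A
\emph{solution} is the distribution function $Y_s(x)=Z_s((-\infty,x])$ of a
continuous adapted probability-valued process $\{Z_s:0\le s<T\}$ such that
\begin{equation}\label{weak}
\la Y_s-Y_r,\varphi\ra=\int_r^s\D(Z_u,\bar\varphi)du
+\int_r^s\int_0^1\sqrt{q(u)}\,\la G(v,Y_u),\varphi\ra W(du,dv)
\end{equation}
for $0<r<s<T$ and all integrable $\varphi\in C^1_b(\R)$. Here
$\bar\varphi(y)=\int_y^\infty\varphi(x)dx$.

\emph{The first main result}, Theorem \ref{t:super}, is that \eqref{MP} is well
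posed for every finite initial measure. It rests on a comparison theorem for
\eqref{SPDE}, Proposition \ref{p:comp}. We smooth with the Poisson kernel,
because this smoothing commutes exactly with the drift.

\emph{The second main result}, Theorem \ref{t:sing}, is that $X_t$ is singular
for almost every $t$. Thus \eqref{formal} can only be read as a martingale problem.

\emph{The last main results}, Theorems \ref{t:sle} and \ref{t:tree}, answer
the third question in the negative for \eqref{particles}--\eqref{loewner}. If
$X_0$ has constant density $\lambda$ on $[a,b]$, the final hull is the region
below an SLE$_4(2\lambda-2)$ curve from $a$ to $b$. For one tree conditioned
to be large, $K^n$ converges to a filled SLE$_4$ bubble.

Several ingredients are borrowed. For the Dyson equation without noise, a
comparison principle for distribution functions is due to Bertucci, Debbah,
Lasry and Lions \cite{BDLL}. Conditioning on the total mass is Perkins' device
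\cite{P92}. The martingales of Section 4 are of the kind that couples SLE$_4$
with the Gaussian free field \cite{SS13,Du09}, and expanding SLE martingales at
infinity goes back to \cite{BB03}. The first passage sets of \cite{ALS}
suggested Theorem \ref{t:sle}, although our proof does not use the free field.

The hull results have two limitations. If the right side of \eqref{loewner} is
multiplied by a constant other than one, the proof still gives convergence of
$K^n$, but it does not identify the limit. Moreover, convergence is in the
Carath\'eodory sense, which does not describe the branches inside the bubble.

Section 2 contains the comparison theorem. Section 3 treats the martingale
problems and the singularity of the states. Section 4 is devoted to the hulls.

\smallskip\noindent{\bf Notations:} $M(\R)$ and $M_1(\R)$ are the spaces of finite
measures and of probability measures, with the weak topology. $C_b^k(\R)$ consists
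of the functions with bounded continuous derivatives of orders $0,\dots,k$. We write
$\mu(f)=\int f\,d\mu$, $\Var_\mu f=\mu(f^2)-\mu(f)^2$,
$\la f,g\ra=\int fg\,dx$ and $S_\mu(z)=\int(z-y)^{-1}\mu(dy)$. Let
$P_\ep(x)=\ep/(\pi(x^2+\ep^2))$ and $J(x)=1/(1+x^2)$. Finite constants are
denoted by $C$ or $C_k$ and may change between lines.

\section{Comparison theorem and pathwise uniqueness for the SPDE}

Let $\mu\in M_1(\R)$, $\rho=P_\ep*\mu$ and $z=x+i\ep$. Then
$S_\mu(z)=H\rho(x)-i\pi\rho(x)$. The function
$\varphi(y)=P_\ep(x-y)=-\pi^{-1}\im(z-y)^{-1}$ has difference quotient
$-\pi^{-1}\im[(z-y)(z-y')]^{-1}$. Hence
\begin{equation}\label{commute}
\D(\mu,\bar\varphi)=\frac1{2\pi}\im S_\mu(z)^2=-(\rho H\rho)(x).
\end{equation}
So the smoothed distribution function has exactly the drift written in
\eqref{SPDE}.

\begin{proposition}\label{p:comp}
Let $Y$ and $\tilde Y$ solve \eqref{SPDE} with the same filtration and the
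same white noise. Then
\[
\E\la(Y_s-\tilde Y_s)^+,J\ra\le e^{2s}\,\E\la(Y_0-\tilde Y_0)^+,J\ra,\qquad s<T.
\]
In particular, if $Y_0\le\tilde Y_0$, then almost surely $Y_s\le\tilde Y_s$ for
all $s<T$. Pathwise uniqueness holds for \eqref{SPDE}.
\end{proposition}

\begin{proof} We first estimate the drift and then follow the scheme of
\cite[Proposition 2.1]{WYZ}.

\step1 Let $F,\tilde F$ be the distribution functions of $\rho=P_\ep*\mu$ and
$\tilde\rho=P_\ep*\tilde\mu$, where $\mu,\tilde\mu\in M_1(\R)$. Put
$D=F-\tilde F$, and let $\phi\ge0$ be smooth and convex. We claim that
\begin{equation}\label{kato}
-\la\phi'(D)(\rho H\rho-\tilde\rho H\tilde\rho),J\ra\le2\la\phi(D),J\ra .
\end{equation}
With $\hat\rho=(\rho+\tilde\rho)/2$ we have
$\rho H\rho-\tilde\rho H\tilde\rho=D'H\hat\rho+\hat\rho HD'$. For
$w\in C_b^2(\R)$ with $w'$ integrable, integration by parts gives
\[
Hw'(x)=\mathrm{p.v.}\int_\R\frac{w(x)-w(y)}{(x-y)^2}dy .
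\]
Take $w=\phi(D)$. By convexity $\phi'(D)HD'\ge Hw'$, which is the inequality
of \cite{CC03}. Since $H$ is antisymmetric on $L^2(\R)$, the left side of
\eqref{kato} is at most
\[
-\la w'H\hat\rho+\hat\rho Hw',J\ra
=-\iint w'(x)\,k(x,y)\hat\rho(y)\,dy\,dx
=\iint w(x)\,\partial_xk(x,y)\hat\rho(y)\,dy\,dx,
\]
where
\[
k(x,y)=\frac{J(x)-J(y)}{x-y}=-(x+y)J(x)J(y).
\]
There is no boundary term, because $w$ is bounded and $k(x,y)\to0$ uniformly in
$y$ as $|x|\to\infty$. Finally,
\[
|\partial_xk(x,y)|=J(x)^2J(y)\,|1-x^2-2xy|\le J(x)J(y)(1+|y|)\le2J(x).
\]
This proves \eqref{kato}.

\step2 Put $D_s=Y_s-\tilde Y_s$ and $D^\ep_s=P_\ep*D_s$. By \eqref{weak} and
\eqref{commute}, $D_s^\ep(x)$ is a continuous semimartingale with drift
$-(\rho_sH\rho_s-\tilde\rho_sH\tilde\rho_s)(x)$, where $\rho_s=P_\ep*Z_s$ and
$\tilde\rho_s=P_\ep*\tilde Z_s$. For $y,y'\in[0,1]$,
\[
\int_0^1|G(v,y)-G(v,y')|^2dv=|y-y'|-|y-y'|^2\le|y-y'| .
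\]
By Jensen's inequality, the quadratic variation of $D^\ep_s(x)$ therefore has
density at most $q(s)(P_\ep*|D_s|)(x)$. Apply It\^o's formula, take
expectations and integrate against $J$. All integrands are bounded for fixed
$\ep$. For $0<r<s<T$, \eqref{kato} gives
\begin{align*}
\E\la\phi(D_s^\ep),J\ra\le{}&\E\la\phi(D^\ep_r),J\ra+2\int_r^s\E\la\phi(D_u^\ep),J\ra du\\
&+\frac12\int_r^sq(u)\,\E\la\phi''(D_u^\ep)\,P_\ep*|D_u|,J\ra du .
\end{align*}

\step3 As $\ep\to0$, we have $D_u^\ep\to D_u$ and $P_\ep*|D_u|\to|D_u|$ at all
continuity points of $D_u$. These functions are bounded by one, so we may pass
to the limit. Next take $\phi(x)=\phi_j(x)=\frac12(x+\sqrt{x^2+j^{-2}})$. Then
$\phi_j(x)\to x^+$ uniformly, and $|x|\phi_j''(x)\to0$ boundedly and pointwise.
Thus the last term vanishes as $j\to\infty$. Gronwall's lemma yields
$\E\la D_s^+,J\ra\le e^{2(s-r)}\E\la D_r^+,J\ra$. Let $r\to0$, using weak
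continuity. The other assertions follow from continuity in $s$ and
right-continuity in $x$.
\end{proof}

\section{The Dyson superprocess}

We first study the population normalized to mass one. Call $(q,\nu)$
\emph{admissible} in either of two cases:
\begin{itemize}
\item $q\ge0$ is continuous on $I=[0,T)$ and $\nu\in M_1(\R)$;
\item $q\ge0$ is continuous on $I=(0,T)$ and $\nu=\delta_0$.
\end{itemize}
The second case will describe a single large tree. A \emph{Dyson--Fleming--Viot
process} with data $(q,\nu)$ is a continuous $M_1(\R)$-valued process
$\{Z_s:0\le s<T\}$ with $Z_0=\nu$ such that, for $f\in C_b^2(\R)$,
\begin{equation}\label{FV}
L_s(f):=Z_s(f)-\nu(f)-\int_0^s\D(Z_u,f)du\quad\text{is a martingale,}\quad
\la L(f)\ra_s=\int_0^sq(u)\Var_{Z_u}\!f\,du .
\end{equation}

\subsection{Well-posedness of the martingale problems}

Let $N$ be a deterministic right-continuous path in $\{1,2,\dots\}$ on a
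bounded interval $[0,T')$, with finitely many jumps, all of size $\pm1$. An
\emph{$N$-system} has $N(s)$ particles at time $s$. Between jumps,
\begin{equation}\label{Nsystem}
dx_i=\frac1{N(s)}\sum_{j\ne i}\frac{ds}{x_i-x_j}+\sqrt{\frac2{\beta N(s)}}\,dB_i .
\end{equation}
A uniformly chosen particle is duplicated at each upward jump, and a uniformly
chosen particle is removed at each downward jump. By \cite{CL97}, equation
\eqref{Nsystem} for the ordered particles has a unique solution from any
starting point, with absolutely integrable drift. Put
$Q_N=\sum N(s)^{-2}\delta_s$, where the sum is over the jump times.

\begin{lemma}\label{l:rep}
The distribution function of any solution of \eqref{FV} solves \eqref{SPDE},
for a white noise $W$ on an extension of the probability space.
\end{lemma}

\begin{lemma}\label{l:tight}
Let $(q,\nu)$ be admissible. Let $Z^n$ be one of the following:
\begin{itemize}
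\item[\rm(a)] the empirical probability measure of an $N_n$-system on
$[0,T_n)$, where $T_n\to T$ and, for every $[r,s]\subset I$, we have
$\min_{[r,s]}N_n\to\infty$ and $Q_{N_n}([r,s])\to\int_r^sq(u)du$;
\item[\rm(b)] a solution of \eqref{FV} with rate $q_n$, where $q_n\to q$
uniformly on compact subsets of $I$.
\end{itemize}
Suppose that the initial measures are deterministic and converge to $\nu$. Then
$\{Z^n\}$ is tight in $D([0,S],M_1(\R))$ for each $S<T$, and its limit points
solve \eqref{FV}.
\end{lemma}

\begin{theorem}\label{t:FV}
For admissible $(q,\nu)$, equation \eqref{SPDE} has a unique strong solution
started from the distribution function of $\nu$. The martingale problem
\eqref{FV} has a unique solution $\QQ_{q,\nu}$. The laws of the processes in
Lemma \ref{l:tight} converge to $\QQ_{q,\nu}$.
\end{theorem}

\begin{proof}
Let $N_n$ alternate between $n$ and $n+1$, with jumps at the first times
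$s\le T-1/n$ at which $n^2\int_{1/n}^sq(u)du$ reaches $1,2,\dots$. Lemma
\ref{l:tight} gives a solution of \eqref{FV}, and Lemma \ref{l:rep} gives a weak
solution of \eqref{SPDE}. By Proposition \ref{p:comp} and the Yamada--Watanabe
theorem in the form of \cite{K14}, this solution is strong and unique in law.
Lemma \ref{l:rep} now gives uniqueness for \eqref{FV}, and convergence follows.
\end{proof}

The approximation just used also shows that $\QQ_{q,\nu}$ is measurable in
$(T,q)$. From now on, $m$ denotes a Brownian motion with $\la m\ra_s=2s$,
stopped at its hitting time $\zeta$ of zero, and $\tau(s)=\int_0^sdu/m_u$.

\begin{theorem}\label{t:super}
The martingale problem \eqref{MP} is well posed for every $X_0=\mu\in M(\R)$.
For $\mu\ne0$ its solution is obtained as follows. Start $m$ from $\mu(1)$.
Given $m$, let $\{Z_s:s<\zeta\}$ have law $\QQ_{2/m^2,\,\mu/\mu(1)}$. Then
$X_{\tau(s)}=m_sZ_s$ for $s<\zeta$, and $X_t=0$ for $t\ge\tau(\zeta)$.
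\end{theorem}

\begin{proof}
\step1 Let $X$ solve \eqref{MP}. Its total mass is a Feller diffusion, which is
absorbed at zero in finite time. This settles the case $\mu=0$. Otherwise use
the clock $s=\int_0^tX_r(1)dr$. The total mass becomes a stopped Brownian
motion $m$, and the inverse clock is $\tau$. Put $Z_s=X_{\tau(s)}/m_s$. On
$[0,\zeta)$,
\begin{equation}\label{capacity}
d(m_sZ_s(f))=m_s\D(Z_s,f)ds+d\hat M_s(f),\qquad
d\la\hat M(f),\hat M(g)\ra_s=2Z_s(fg)ds,
\end{equation}
with continuous local martingales $\hat M(f)$. By It\^o's formula,
$dL(f)=m^{-1}(d\hat M(f)-Z(f)dm)$. Consequently
\begin{equation}\label{orth}
d\la L(f)\ra_s=2m_s^{-2}\Var_{Z_s}\!f\,ds,\qquad\la L(f),m\ra=0 .
\end{equation}

Stop when $m$ reaches a level $\delta\in(0,\mu(1))$. Then $L(f)$ and
$L(f)^2-\la L(f)\ra$ are locally square-integrable martingales orthogonal to
$m$, and they are bounded on bounded time intervals. Each bounded
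$\sigma(m)$-measurable variable is a constant plus a stochastic integral
against $m$. Hence both processes remain martingales when $\sigma(m)$ is added
to the filtration at time zero. Use a countable set of test functions, then
approximation, and let $\delta\to0$. We find that, given $m$, the process $Z$
solves \eqref{FV} with $q=2/m^2$ and $T=\zeta$. Theorem \ref{t:FV} determines
its conditional law, so the law of $X$ is unique.

\step2 Conversely, construct $(m,Z)$ as in the statement. By uniqueness, the
conditional law of $Z$ up to time $s$ depends only on $m$ up to time $s$. So $m$
is a stopped Brownian motion in the joint filtration. The process $L(f)$,
stopped as above, is adapted to this filtration and is a martingale given $m$.
It is therefore a martingale in the joint filtration. Its covariation with $m$
vanishes, since $m$ is deterministic and continuous under the conditional law.
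Thus \eqref{orth} holds, and the product rule gives \eqref{capacity}. Undoing
the time change gives \eqref{MP} before extinction. The identity extends past
extinction, because $m_sZ_s\to0$ as $s\uparrow\zeta$ and
$\la\hat M(f)\ra\le2\|f\|_\infty^2\zeta<\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:rep}]
Let $Y_u^{-1}(v)=\inf\{x:Y_u(x)\ge v\}$, and put
$\Phi_uf(v)=\sqrt{q(u)}\,[f(Y_u^{-1}(v))-Z_u(f)]$. Then
\[
d\la L(f),L(g)\ra_u=\int_0^1\Phi_uf(v)\,\Phi_ug(v)\,dv\,du .
\]
Choose $f_j\in C_c^\infty(\R)$ with span dense in $C_0(\R)$ and
$\sum_j\|f_j\|_{C^2}^2<\infty$. Then $(L(f_j))_{j\ge1}$ is a continuous
square-integrable $\ell^2$-valued martingale. By the representation theorem
\cite[Theorem 8.2]{DZ92}, an extension of the space carries a white noise $W$
with
\[
L_s(f)-L_r(f)=\int_r^s\int_0^1\Phi_uf(v)W(du,dv),\qquad0<r<s<T,
\]
for every $f=f_j$. Both sides are linear in $f$, and are continuous in
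$L^2(\PP)$ under bounded pointwise convergence. So the identity holds on
$C_b^2(\R)$. For $f=\bar\varphi$ we have $Z_u(f)=\la Y_u,\varphi\ra$ and
$\Phi_uf(v)=\sqrt{q(u)}\la G(v,Y_u),\varphi\ra$. This is \eqref{weak}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:tight}]
We treat (a). Case (b) is the same, without jumps or error terms.

\step1 Write $N=N_n$. By It\^o's formula and symmetrization, the drift of
$Z^n_s(f)$ between jumps is
\[
\D(Z^n_s,f)+\Big(\frac1\beta-\frac12\Big)\frac{Z_s^n(f'')}{N(s)} .
\]
It is bounded by $C\|f''\|_\infty$. The Brownian martingale has bracket density
$2Z^n_s(f'^2)/(\beta N(s)^2)$. At a jump time, $Z^n(f)$ changes by
$\pm(f(x_i)-Z^n_{s-}(f))/N(s)$, where $i$ is uniform. This change has
conditional mean zero and conditional variance $N(s)^{-2}\Var_{Z^n_{s-}}f$.

\step2 Let $f_A(x)=x^2/(A^2+x^2)$. By Step 1,
$Z_s^n(f_A)+CA^{-2}(S-s)$ is a nonnegative supermartingale on $[0,S]$. Hence
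\begin{equation}\label{max}
\PP\Big\{\sup_{s\le S}Z^n_s(f_A)>\delta\Big\}\le\delta^{-1}\big(Z_0^n(f_A)+CA^{-2}S\big).
\end{equation}
Taking $A$ large gives compact containment. On compact subintervals of $I$,
Step 1 and Aldous' criterion show that $Z^n(f)$ is tight, with continuous
limits. If $0\notin I$, then $\nu=\delta_0$. In that case \eqref{max} with
$A=1$ and small $S$ shows that $Z^n$ stays uniformly close to $\delta_0$ near
time zero, with high probability. Tightness of $Z^n$ follows from
\cite[Theorem II.4.1]{P02}.

\step3 The maps $\mu\mapsto\D(\mu,f)$ and $\mu\mapsto\Var_\mu f$ are bounded and
continuous on $M_1(\R)$. The martingales of Step 1 are uniformly bounded. So are
their brackets over each $[r,s]\subset I$. Thus \eqref{FV} passes to the limit on
such intervals. If $0\notin I$, let $r\to0$ and use bounded convergence.
\end{proof}

\subsection{Properties}

\begin{theorem}\label{t:sing}
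Under $\QQ_{q,\nu}$, almost surely $Z_s$ is singular with respect to Lebesgue
measure for almost every $s$ with $q(s)>0$. A Dyson superprocess is almost
surely singular at almost every time.
\end{theorem}

\begin{proof}
By Theorem \ref{t:super}, the first assertion implies the second. Define
\[
\phi(y)=\frac{y^2}{1+y},\qquad \chi(y)=\frac{y^2}{(1+y)^2},\qquad
\Psi(y)=\int_0^y\chi(y')dy' .
\]
For $y\ge0$ we have $\phi''(y)=2(1+y)^{-3}$ and $\chi'(y)=y\phi''(y)$. Each of
$\phi(y)$, $\Psi(y)$ and $y^2\phi''(y)$ lies in $[0,y]$.

Let $\rho=\rho_u^\ep=P_\ep*Z_u$. Differentiating \eqref{commute} in $x$, we see
that $\rho^\ep_u(x)$ has drift $-\partial_x(\rho H\rho)$, which is bounded in
absolute value by $\ep^{-2}\rho$. Its bracket has density
$q(u)(P_\ep^2*Z_u-\rho^2)$. The Cauchy--Riemann equations for $S_{Z_u}$ give
$\partial_xH\rho=-\pi\partial_\ep\rho$. Two integrations by parts then yield
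\[
-\int_\R\phi'(\rho)\,\partial_x(\rho H\rho)dx=-\int_\R\chi(\rho)\,\partial_xH\rho\,dx
=\pi\,\partial_\ep\int_\R\Psi(\rho)dx .
\]
Apply It\^o's formula to $\phi(\rho^\ep_u(x))$ on $[r,s]\subset(0,T)$, take
expectations and integrate in $x$. Since $\int\rho\,dx=1$,
\[
\frac12\E\int_r^sq(u)\la\phi''(\rho^\ep_u),P_\ep^2*Z_u\ra du
\le1+\frac12\int_r^sq(u)du-\pi\E\int_r^s\partial_\ep\la\Psi(\rho_u^\ep),1\ra du .
\]
Integrate over $\ep\in(\delta,1)$. The last term contributes at most
$\pi(s-r)$, whatever the value of $\delta$. Hence, almost surely, for almost
every $(u,x)$ with $q(u)>0$,
\begin{equation}\label{finite}
\int_0^1\phi''(\rho_u^\ep(x))\,(P_\ep^2*Z_u)(x)\,d\ep<\infty .
\end{equation}
Let $h_u$ be the density of the absolutely continuous part of $Z_u$. For almost
every $x$, as $\ep\to0$, we have $\rho_u^\ep(x)\to h_u(x)<\infty$ and
\[
\ep\,(P_\ep^2*Z_u)(x)\ge\frac{Z_u([x-\ep,x+\ep])}{4\pi^2\ep}\longrightarrow\frac{h_u(x)}{2\pi^2}.
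\]
So \eqref{finite} forces $h_u(x)=0$.
\end{proof}

\section{The Loewner hulls}

A measurable map $Z:[0,T)\to M_1(\R)$ drives the equation
$\partial_sg_s(z)=S_{Z_s}(g_s(z))$, $g_0(z)=z$. The map $g_T$ is conformal from
a domain $\HH\setminus K$ onto $\HH$. We call $K$ the \emph{final hull} and put
$\psi=g_T^{-1}$. Hulls converge, in the Carath\'eodory sense, when the maps
$\psi$ converge locally uniformly. By Theorem \ref{t:super}, the chain driven
by a Dyson superprocess $X$ is a time change of the chain driven by $Z$, with
$T=\zeta$.

We recall three standard facts; see \cite{B05} for the general theory.
\begin{itemize}
\item[(L1)] We have $\psi(z)=y(T)$, where $y'(r)=-S_{Z_{T-r}}(y(r))$ and
$y(0)=z$. Here $\im y$ increases, so the equation is Lipschitz. Consequently
the final hulls converge if $T_n\to T$ and $Z_s^n\to Z_s$ for almost every $s$.
\item[(L2)] We have $\psi(z)=z-S_\sigma(z)$ for a measure $\sigma$ of total mass
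$T$, and $T$ is the half-plane capacity of $K$. If every $Z_s$ is supported in
$[-A,A]$, then $\sigma$ is supported in $\{|x|\le A+\sqrt{2T}\}$.
\item[(L3)] Suppose that $\sup_sZ_s(|x|^k)<\infty$ for all $k$. The Loewner
equation can then be solved in formal power series. Write
\[
g_s(z)=z+\sum_{k\ge1}b_k(s)z^{-k},\qquad
\frac1{g_s(z)-x}=\sum_{k\ge1}p_k^s(x)z^{-k},\qquad b_k'(s)=Z_s(p_k^s).
\]
Each $p_k^s$ is a polynomial in $x,b_1(s),\dots,b_{k-2}(s)$. In particular
$p_1^s=1$, $b_1(s)=s$ and $p_k^0(x)=x^{k-1}$. The moments of $\sigma$ are
universal polynomials in the $b_k(T)$.
\end{itemize}
For bounded supports, the last statement follows by inverting a convergent
series. In general, push $Z_s$ forward under truncation at $\pm A$ and let
$A\to\infty$. The coefficients $b_k$ converge, and the measures $\sigma$
converge weakly by (L1). All their moments are bounded, so the moments converge too.

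\subsection{The final hull of the superprocess}

Let $\mu\ne0$ have compact support and start $m$ from $\mu(1)$. We say that a
continuous adapted $M_1(\R)$-valued process $\{Z_s:s<\zeta\}$ \emph{explores}
$\mu$ if there are continuous local martingales $\xi_k$ on $[0,\zeta)$, and a
random variable $R\ge1$ with a finite exponential moment, such that
\begin{itemize}
\item[(E1)] $\xi_1=m$, $\xi_k(0)=\mu(x^{k-1})$ and $\xi_k(\zeta-)=0$;
\item[(E2)] $d\la\xi_j,\xi_k\ra_s=2Z_s(p_j^sp_k^s)ds$;
\item[(E3)] $Z_s(|x|^k)+|\xi_k(s)|\le C_k(R+s)^{C_k}$ for all $k\ge1$ and $s<\zeta$.
\end{itemize}

\begin{lemma}\label{l:explore}
Suppose that $Z$ and $\tilde Z$ both explore $\mu$, and that $\tilde Z_s$ is
supported in $\{|x|\le C(\tilde R+s)\}$. Then their final hulls have the same law.
\end{lemma}

\begin{theorem}\label{t:sle}
Let $X$ be the Dyson superprocess with $X_0(dx)=\lambda1_{[a,b]}(x)dx$, where
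$\lambda>0$. Let $\eta$ be an {\rm SLE}$_4(2\lambda-2)$ in $\HH$ from $a$ to $b$,
with force point $a^+$. The final hull of $X$ has the law of the complement in
$\HH$ of the unbounded component of $\HH\setminus\eta$. For $\lambda=1$ the
curve $\eta$ is a chordal {\rm SLE}$_4$.
\end{theorem}

\begin{proof}
We show that both chains explore $\mu=X_0$, and then apply Lemma
\ref{l:explore}.

\step1 Since $e^{m_s-s}$ is a positive local martingale, $R_1=\sup_{s<\zeta}(m_s-s)$ has an
exponential tail. The function $y(x)=1+\sqrt x$ satisfies
$y''+\frac18(x^{-1}-1)y\le0$ on $(0,\infty)$. Therefore
$y(m_s)\exp\{(\tau(s)-s)/8\}$ is a positive local supermartingale on $[0,\zeta)$, and
$R_2=\sup_{s<\zeta}(\tau(s)-s)$ also has an exponential tail.

\step2 Let $Z$ be as in Theorem \ref{t:super}, and put
$f_j(x)=\cosh x/(1+j^{-1}\cosh x)$. Then $f_j''\le f_j$, and $f_j$ increases
with $|x|$. So the difference quotient of $f_j'$ is at most $f_j(x)+f_j(y)$,
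which gives $\D(Z_s,f_j)\le Z_s(f_j)$. Hence $e^{-s}Z_s(f_j)$ is a positive local
supermartingale. By the maximal inequality and monotone convergence,
\[
R_3:=\log\sup_{s<\zeta}e^{-s}Z_s(\cosh x)\ge0
\]
has an exponential tail. For $A\ge0$ we have $|x|^k\le A^k+C_ke^{|x|-A/2}$.
Taking $A=2(R_3+s)$ gives
\begin{equation}\label{moments}
Z_s(|x|^k)\le C_k(1+R_3+s)^k .
\end{equation}
By truncation and dominated convergence, \eqref{capacity} now extends to
polynomial test functions.

Define $\xi_k(s)=m_sZ_s(p^s_k)$. Consider the formal series
$f(x)=(g_s(z)-x)^{-1}$, whose coefficients are the $p^s_k$. It satisfies
\[
\frac{f'(x)-f'(y)}{x-y}=f(x)^2f(y)+f(x)f(y)^2,\qquad
\partial_sf=-Z_s(f)f^2 .
\]
Thus $\D(Z_s,f)+Z_s(\partial_sf)=0$. Reading this coefficient by coefficient,
\eqref{capacity} shows that the $\xi_k$ are local martingales satisfying (E2).
By \eqref{moments}, (L3) and induction on $k$, condition (E3) holds with
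$R=1+R_1+R_3$. Condition (E1) holds because $m_{\zeta}=0$.

\step3 Parametrize $\eta$ by its half-plane capacity. By the coordinate change
of \cite{SW05}, it is an SLE$_4(2\lambda-2,-2\lambda)$ from $a$ to $\infty$,
with force points $a^+$ and $b$, run until it reaches $b$. We use the
construction and the continuity of these curves from \cite{MS16}. Thus
$\tilde Z_s=\delta_{U_s}$, where $U\le V_1\le V_2$, $U_0=V_1(0)=a$, $V_2(0)=b$ and
\begin{equation}\label{sle}
dV_i=\frac{ds}{V_i-U},\qquad dU=\sqrt2\,dB+(1-\lambda)dV_1+\lambda\,dV_2 .
\end{equation}
The chain ends when $U=V_2$. Let $\tilde X_s$ have density $1$ on $[U,V_1]$ and
density $\lambda$ on $[V_1,V_2]$. Its mass is $m=V_1-U+\lambda(V_2-V_1)$, so
$dm=-\sqrt2\,dB$. The ratio $m/(V_2-U)$ lies between $1$ and $\lambda$. Hence
the chain ends at $\zeta$, and $0\le V_2(s)-b\le C\tau(s)$. With
$\tilde R=1+R_1+R_2$ we obtain
\[
|U_s|+|V_1(s)|+|V_2(s)|\le C(\tilde R+s).
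\]

Put $\xi_k(s)=\tilde X_s(p_k^s)$. Conditions (E1) and (E3) follow as in Step 2.
With $g=g_s(z)$,
\[
\sum_{k\ge1}\xi_kz^{-k}=\log\frac{g-U}{g-V_1}+\lambda\log\frac{g-V_1}{g-V_2}.
\]
Since $d\la U\ra=2ds$ and $ds=(V_i-U)dV_i$, It\^o's formula gives
\[
d\log(g-U)=-\frac{dU}{g-U},\qquad d\log(g-V_i)=-\frac{dV_i}{g-U}.
\]
By \eqref{sle}, the differential of the series is therefore $dm/(g-U)$. In other
words $d\xi_k=p_k^s(U_s)dm$, which proves (E2).
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:explore}]
\step1 Put $c_{jk}=\frac12\la\xi_j,\xi_k\ra$. The Loewner equation and (E2) give
\[
\sum_{j,k\ge1}c_{jk}(s)z^{-j}w^{-k}=-\log\frac{g_s(z)-g_s(w)}{z-w}
=-\log\Big(1-\sum_{j,k\ge1}b_{j+k-1}(s)z^{-j}w^{-k}\Big).
\]
Assign weight $i+1$ to $b_i$. Then $c_{jk}$ is a universal homogeneous
polynomial of weight $j+k$ in the $b_i$, and $c_{1k}=b_k$. By (E3) and (L3),
each $b_i(s)$ is bounded by $C_i(R+s)^{C_i}$.

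\step2 For a finite sequence $(\theta_k)$, the process
\[
\exp\Big\{-\sum_k\theta_k\xi_k-\sum_{j,k}\theta_j\theta_kc_{jk}\Big\}
\]
is a local martingale. So are its derivatives in the $\theta_k$, because as
functions of $(\xi,c)$ they solve the same linear partial differential equation.
Differentiate in $\theta_{k_1},\dots,\theta_{k_l}$, where $l\ge0$ and $k_i\ge2$,
and evaluate at $(\theta,0,0,\dots)$ with $\theta>0$. The result is
$e^{-\theta m_s-\theta^2s}$ times a polynomial in $(\xi,c)$. It is bounded by
$CR^C$, uniformly in $s$. Optional stopping at $\zeta$ and (E1) yield
\begin{equation}\label{wick}
\E\Big[e^{-\theta^2\zeta}\sum_{\Pi}\prod_{\{i,j\}\in\Pi}\big(-2c_{k_ik_j}(\zeta)\big)
\prod_{\{i\}\in\Pi}\big(-2\theta b_{k_i}(\zeta)\big)\Big]
=e^{-\theta\mu(1)}\prod_{i=1}^l\big(-\mu(x^{k_i-1})\big).
\end{equation}
The sum is over the partitions $\Pi$ of $\{1,\dots,l\}$ into pairs and singletons.

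We claim that, for every monomial $\mathfrak b$ in the $b_i(\zeta)$, the function
$t\mapsto\E[e^{-t\zeta}\mathfrak b]$ on $(0,\infty)$ is determined by $\mu$. We argue by
induction on the weight, starting from \eqref{wick} with $l=0$. If $\mathfrak b$ contains
the factor $b_1(\zeta)=\zeta$, differentiate in $t$ a function already
determined. Otherwise $\mathfrak b=\prod_ib_{k_i}(\zeta)$ with all $k_i\ge2$. In
\eqref{wick} the partition into singletons contributes $(-2\theta)^l\mathfrak b$. Every
other partition contributes a polynomial of smaller weight. This proves the claim.

\step3 Let $\sigma$ and $\tilde\sigma$ be the measures of (L2). Fix $t>0$ and
$l\ge1$. By (L3) and Step 2, the measures $\E[e^{-t\zeta}\sigma^{\otimes l}]$ and
$\E[e^{-t\tilde\zeta}\tilde\sigma^{\otimes l}]$ on $\R^l$ have the same moments.
By (L2), $\tilde\sigma$ is supported in $\{|x|\le C(\tilde R+\tilde\zeta)\}$. So
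the second measure has a finite exponential moment, and the two measures coincide.

For bounded continuous $f$, it follows that $\sigma(f)$ and $\tilde\sigma(f)$ have
the same moments under the respective weights $e^{-t\zeta}$ and $e^{-t\tilde\zeta}$.
Since $|\sigma(f)|\le\|f\|_\infty\zeta$, these moments determine the weighted laws.
Letting $t\to0$, we conclude that $\sigma$ and $\tilde\sigma$ have the same
law. By (L2) they determine the hulls.
\end{proof}

\subsection{The scaling limit of the embedded trees}

Let $e$ be a Brownian excursion of duration one. Denote by $\mathcal B$ the
final hull driven by $\delta_{U_s}$, where
\begin{equation}\label{bubble}
U_s=\int_0^s\frac{du}{\sqrt2\,e_u}-\sqrt2\,e_s,\qquad0\le s\le1 .
\end{equation}
This is \eqref{sle} with $\lambda=1$ and with $m$ replaced by the excursion
$\sqrt2\,e$. The chain traces the SLE$_4$ bubble of capacity one. This bubble is
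a simple loop pinned at the origin \cite[Section 6]{ShW12}, and $\mathcal B$ is
the loop together with its inside.

\begin{theorem}\label{t:tree}
Let $\beta\in(0,\infty]$, and let $K^n$ be the final hull of
\eqref{particles}--\eqref{loewner}.
\begin{itemize}
\item[\rm(i)] Suppose that $X_0^n$ is deterministic and converges to
$\mu\ne0$. Then $K^n$ converges in law to the final hull of the Dyson
superprocess started from $\mu$.
\item[\rm(ii)] Start from one particle at the origin, and condition the tree to
have $2n^2+1$ individuals. Then $K^n$ converges in law to $\mathcal B$. Almost
surely $\mathcal B$ has nonempty interior, so it is not homeomorphic to the
continuum random tree.
\end{itemize}
\end{theorem}

\begin{proof}
\step1 Use the clock $s=\int_0^tX_r^n(1)dr$. The number $N_n(s)$ of particles
becomes a simple symmetric random walk with total jump rate $2n^2$, stopped at
its hitting time $T_n$ of zero. Given $N_n$, the particles form an
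$N_n$-system, and their empirical probability measure drives the chain. The
conditioning in (ii) only fixes the number of steps of the walk. It does not
affect the holding times or the conditional law of the particles given $N_n$.

In case (i), Donsker's theorem gives $(N_n/n,T_n)\to(m,\zeta)$ in law. In case
(ii), Kaigh's theorem \cite{Ka76} gives $(N_n/n,T_n)\to(\sqrt2\,e,1)$ in law. In
both cases the counting measure of the jump times, divided by $2n^2$, converges
to Lebesgue measure on the limiting time interval. By Skorokhod's representation
we may assume that all these convergences are almost sure. The hypotheses of Lemma
\ref{l:tight}(a) then hold, with data $(2/m^2,\mu/\mu(1))$ in case (i) and
$(1/e^2,\delta_0)$ in case (ii).

By Theorem \ref{t:FV}, the driving measures converge in law. By (L1), so do the
hulls. Together with Theorem \ref{t:super}, this proves (i). In case (ii) the
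limit is the final hull $K$ of a process with conditional law
$\QQ_{1/e^2,\delta_0}$ given $e$.

\step2 We show that $K$ has the law of $\mathcal B$. Apply Theorem \ref{t:sle}
with $\lambda=1$ and $[a,b]=[0,1]$. On both sides $\zeta$ is the capacity of the
final hull. So the two laws still agree after conditioning on $\zeta=T$, for
almost every $T$. Divide space and mass by $\sqrt T$, divide time by $T$, and put
$\ep=T^{-1/2}$. Both \eqref{capacity} and \eqref{sle} are invariant under this
scaling. The conditioned mass becomes a multiple of a three-dimensional Bessel
bridge, which we realize as
\[
m^\ep_s=\big|(\ep(1-s),0,0)+\sqrt2\,\mathbf b_s\big|,\qquad0\le s\le1 .
\]
Here $\mathbf b$ is a standard Brownian bridge in $\R^3$, and we take
$e=|\mathbf b|$. Let $\nu_\ep$ be the uniform law on $[0,\ep]$. For almost every
$\ep>0$, the following two processes thus have final hulls with the same law:
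\begin{itemize}
\item a process with conditional law $\QQ_{2/(m^\ep)^2,\nu_\ep}$ given $m^\ep$;
\item the process $\delta_{U^\ep_s}$, where $U^\ep_s=\ep+\int_0^sdu/m^\ep_u-m_s^\ep$.
\end{itemize}

Let $\ep\to0$ along such values. Then $m^\ep\to\sqrt2\,e$ uniformly. By Theorem
\ref{t:FV}, case (b) of Lemma \ref{l:tight} and (L1), the first hull converges
in law to $K$. A Gaussian computation gives
$\E(m_s^\ep)^{-3/2}\le C(s(1-s))^{-3/4}$, uniformly in $\ep$. So $1/m^\ep$ is
uniformly integrable for $\PP\otimes ds$. Hence $U^\ep$ converges uniformly in
probability to the process \eqref{bubble}, and the second hull converges to
$\mathcal B$.

\step3 It remains to check that $\mathcal B$ has nonempty interior. Replace $e$
in \eqref{bubble} by an excursion under It\^o's measure. On the event that the
excursion outlasts a time $s>0$, the Markov property and \eqref{sle} show that the
chain continues as a chordal SLE$_4$ between two distinct real points. Such a
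curve is simple and meets $\R$ only at its endpoints, so it encloses an open set.
The final hull therefore has nonempty interior for almost every excursion. By
scaling, the same holds almost surely for an excursion of duration one.
\end{proof}

\end{document}
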